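\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}
\usepackage[numbers]{natbib}
\usepackage{hyperref}

\newcommand{\indp}{\perp\!\!\!\perp}
\newcommand{\PS}{P_{\mathrm S}}
\newcommand{\PT}{P_{\mathrm T}}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\pv}{\mathrm{pv}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\eci}{\varepsilon_{\mathrm{ci}}}
\newcommand{\etr}{\varepsilon_{\mathrm{tr}}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}

\title{A Doubly Robust Conditional Randomization Test\\ for Arbitrary Statistics under Covariate Shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Conditional Randomization Test (CRT) of $X\indp Y\mid Z$ is exact for every test statistic, but it needs the true law of $X\mid Z$ and labeled data from the population of interest. Tests that are doubly robust to fitted models need less, but they restrict the statistic. We show that both properties can be had together, even under covariate shift. Our masked CRT uses two pairs of working models: one for $X\mid Z$ and $Y\mid Z$, and one for the density ratio and the outcome. For every statistic, it is exactly valid in finite samples if one model in each pair is correct. In general, its Type-I error inflation is of order at most $\sqrt n$ times products of Hellinger errors. We then prove that this protection costs only a constant factor in sample size. Suppose that any test, for instance an oracle CRT, detects a class of alternatives from $n_0$ labeled target observations. Then, under accuracy conditions on the working models, a masked CRT detects that class from $O(Bn_0)$ source observations, where $B$ bounds the working density ratio. The constant depends neither on the class nor on the dimension. Lower bounds for all tests show that the product rate and the factor $B$ cannot be improved.
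\end{abstract}

\section{Introduction}

The CRT \citep{candes} tests whether a treatment $X$ is independent of an outcome $Y$ given confounders $Z$ by redrawing $X$ from its conditional law. Its appeal is that validity has nothing to do with the statistic. An analyst may use the lasso, a random forest or a neural network, and the level is exact at every sample size.

This guarantee is fragile in two ways. First, the law of $X\mid Z$ is usually estimated. The worst-case inflation of the Type-I error is then governed by the total variation distance between the true and fitted laws of the entire sample \citep{berrett}. This distance does not vanish even for a correct one-parameter model fitted on a second sample of the same size. Second, outcomes are often observed in a source population that differs from the target. Xu, Huang, Hong, Li and Liu \citep{xu} treat this covariate shift with an importance-weighted chi-squared test, csPCR. Its validity is asymptotic and assumes that the covariate laws of both populations are known. They leave open a doubly robust version and a theory of power.

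Semiparametric methods address both difficulties by making the bias a product of two estimation errors. They do so through the algebra of a particular statistic, which gives up the main attraction of the CRT. The question behind this line of work is whether a randomization test can be doubly robust \emph{whatever the statistic}, and how much power this must cost.

We answer it with a new test, the masked CRT. Each observation receives a synthetic twin, and the statistic is not told which values are real. Covariate shift is corrected by rejection sampling with signs. We prove three results.
\begin{enumerate}
\item \textbf{Validity} (Theorem~\ref{thm:valid}). The test is doubly robust in finite samples for every statistic, with no moment, smoothness or stability conditions. This is new, to our knowledge, even without covariate shift.
\item \textbf{Power} (Theorem~\ref{thm:power}). For any class of alternatives, some masked CRT matches the best test that has labeled target data, up to a factor $O(B)$ in sample size. The working models need to be accurate only in a product sense and not to overshoot the true ones too much.
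\item \textbf{Optimality} (Theorem~\ref{thm:lower}). No test that is as powerful tolerates product errors of a larger order, and no test avoids the factor $B$.
\end{enumerate}

Section~\ref{sec:setup} sets up the problem. Section~\ref{sec:method} gives the test and the three theorems. Section~\ref{sec:app} works out applications and states the limitations. The proofs are in Appendix~\ref{app}.

\subsection{Related Work}

The Maxway CRT \citep{maxway} is the closest attempt at a doubly robust CRT with a general statistic. Its statistic sees $Z$ only through low-dimensional summaries, and its error bound has an extra first-order term for an adjustment model. The product term in its general bound multiplies two whole-sample distances, so it scales as $n$, rather than $\sqrt n$, times the product of the per-observation errors. The generalised covariance measure \citep{shah}, the distilled CRT \citep{niu} and the kernel test of \citep{zhang} are doubly robust asymptotically, each for its own statistic. The last of these, like our test, simulates both $X$ and $Y$. Permuting partial copula transforms \citep{bergsma} is exact if either continuous conditional law is known, but only for statistics that ignore $Z$. Recently, Bortolato and Roma \citep{bortolato} constructed e-values that are exact if either law is correct, and Reyero-Lobo et al.\ \citep{reyero} proved product bounds for e-values built from prediction losses. Both concern bets of a specified form, multiplied across observations.

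The product structure of a within-pair swap is known from local permutation tests \citep{kim,chen}, and we use the same identity. Those tests pair observations with nearby values of $Z$, so they rely on smoothness in $Z$. Chen, Hore and Barber \citep{chen} also show that pairing loses only a constant relative to Neyman--Pearson tests. Our twin has exactly the same $Z$ and is drawn from fitted models, and our power comparison covers arbitrary composite alternatives.

Under distribution shift, Thams et al.\ \citep{thams} apply an arbitrary test to resampled or rejection-sampled data. Their guarantees rest on the weights alone. Our correction realizes the augmented weighting identity of \citep{rrz} by sampling. The role of the tail of the density ratio parallels its role in approximate rejection sampling \citep{block}. The comparison with erasures in Lemma~\ref{lem:tensor} adapts an argument of Samorodnitsky \citep{sam} and Polyanskiy and Wu \citep{pw}, used here in the opposite direction and for Hellinger affinity. The mixture in Theorem~\ref{thm:lower}(a) follows \citep{shah,bkw}.

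\section{Problem Setup}\label{sec:setup}

\subsection{Conditional Independence Testing under Covariate Shift}

We use the setting of \citep{xu}. All variables take values in standard Borel spaces. Let $U=(X,Z,V)$, where $V$ collects auxiliary variables. The law of $U$ is $\PS$ in the source and $\PT\ll\PS$ in the target, with density ratio $e=d\PT/d\PS$. The law $K(\cdot\mid U)$ of $Y$ given $U$ is the same in both populations. We write $\theta=(\PS,\PT,K)$.

We observe $n$ independent labeled source rows $(U_i,Y_i)$ and, independently, $n$ independent unlabeled target rows $U_i^{\mathrm T}$. Let $P$ be the law of $(X,Y,Z)$ in the target, with conditional laws $p$ for $X\mid Z$ and $q$ for $Y\mid Z$. Put
\[
P^0(dx,dy,dz)=p(dx\mid z)\,q(dy\mid z)\,P_Z(dz).
\]
The null hypothesis is $\mathcal H_0:P=P^0$, that is, $X\indp Y\mid Z$ in the target.

\begin{example}[Surrogate outcome]
$X$ is a drug, $Y$ is long-term survival and $V$ is an early response. Survival has been recorded only for an older cohort.
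\end{example}

\begin{example}[Observational study]\label{ex:obs}
The source is an observational study of a discrete treatment $X$ with confounders $(Z,V)$. The target is the trial that assigns $X$ from a chosen law $p$. Target rows are obtained by reassigning $X$ in held-out rows.
\end{example}

\subsection{Working Models}

In place of the model-X assumption, we take four working models. These are a function $\hat e$ with values in $[0,B]$, where $B\ge1$, and kernels $\hat K,\hat p,\hat q$ from which we can sample. They are fixed, or fitted on independent data on which we condition. We do not assume that $e$ is bounded or that $\hat e$ integrates to one. An analyst who has no outcome model may set $\hat K=0$.

For finite measures let $H^2(\mu,\mu')=\int(\sqrt{d\mu}-\sqrt{d\mu'})^2$. The errors enter through two products:
\[
\eci^2=\E_{\mathrm T}\big[H^2(p,\hat p)\,H^2(q,\hat q)\big],\qquad
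\etr^2=\E_{\mathrm S}\big[(\sqrt e-\sqrt{\hat e})^2\,H^2(K,\hat K)\big].
\]
The distances are between conditional laws at the random value of $Z$ or $U$. We put $\varepsilon^2=\eci^2+\etr^2$.

\section{Method: The Masked CRT}\label{sec:method}

\subsection{Masking the Real Observation}

Resampling the raw data cannot give what we want. Take binary $X$ and $Y$, continuous $Z$ and fair-coin working models. Suppose a resampling rule keeps the $Z_i$ and preserves the law of the data under every null with $p=\hat p$. Taking $Y$ to be a function of $Z$ shows that it must keep every $Y_i$. If it also preserves every null with $q=\hat q$, it must keep every $X_i$, and so it does nothing.

We therefore enlarge the data first. Given $(X,Y,Z)$, draw $X'\sim\hat p(\cdot\mid Z)$ and $Y'\sim\hat q(\cdot\mid Z)$ independently. Shuffle $(X,X')$ into $(X_1,X_2)$, and independently shuffle $(Y,Y')$ into $(Y_1,Y_2)$. Let $S=+1$ if the two real values received the same index, and $S=-1$ otherwise. Under the null, and given $Z$, the law of $(X_1,X_2,Y_1,Y_2)$ weighted by $S$ is
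\begin{equation}\label{eq:product}
\tfrac14\,(p\otimes\hat p-\hat p\otimes p)\otimes(q\otimes\hat q-\hat q\otimes q).
\end{equation}
This vanishes if either model is correct. Then $S$ is a fair coin independent of the shuffled data, and we can randomize it.

\subsection{Incorporating the Covariate Shift}

The identity
\begin{equation}\label{eq:aipw}
\hat eK-\hat e\hat K+e\hat K=eK+(\hat e-e)(K-\hat K)
\end{equation}
expresses the target law, up to a product error, through three laws that we can sample. They correspond to thinned source rows, thinned source rows with simulated outcomes, and target rows with simulated outcomes. The second has a negative coefficient, which we absorb into the sign $S$. Algorithm~\ref{alg} combines the two ideas.

\begin{algorithm}[t]
\caption{The masked CRT.}\label{alg}
\begin{algorithmic}[1]
\REQUIRE Data, working models, a statistic $T$, and a number $M$ of randomizations.
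\STATE Set $m=2B+1$, or $m=B$ if $\hat K=0$.
\FOR{$i=1,\dots,n$, independently}
\STATE \emph{Transport.} Draw $\xi$ uniformly from $[0,m)$ and form a signed row $(x,y,z,\sigma)$ as follows.\\
If $\xi<\hat e(U_i)$, take $(X_i,Y_i,Z_i,+1)$.\\
If $B\le\xi<B+\hat e(U_i)$, take $(X_i,\hat Y,Z_i,-1)$ with $\hat Y\sim\hat K(\cdot\mid U_i)$.\\
If $\xi\ge2B$, take $(X_i^{\mathrm T},\hat Y,Z_i^{\mathrm T},+1)$ with $\hat Y\sim\hat K(\cdot\mid U_i^{\mathrm T})$.\\
Otherwise discard: set $W_i=\partial$, let $S_i$ be a fair sign, and go to the next $i$.
\STATE \emph{Mask.} Independently draw $x'\sim\hat p(\cdot\mid z)$, $y'\sim\hat q(\cdot\mid z)$ and fair signs $s_X,s_Y$. Let $(x_1,x_2)=(x,x')$ if $s_X=1$, and $(x',x)$ otherwise. Define $(y_1,y_2)$ from $s_Y$ in the same way. Set $W_i=(x_1,x_2,y_1,y_2,z)$ and $S_i=\sigma s_Xs_Y$.
\ENDFOR
\STATE Draw independent uniform vectors $\mathbf S^{(1)},\dots,\mathbf S^{(M)}\in\{\pm1\}^n$.
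\ENSURE $\pv=\big(1+\#\{j:T(\mathbf W,\mathbf S^{(j)})\ge T(\mathbf W,\mathbf S)\}\big)/(M+1)$.
\end{algorithmic}
\end{algorithm}

The statistic is any measurable function of $(\mathbf W,\mathbf S)$ and of side information independent of the sample. Existing CRT statistics can be used unchanged. Let a retained unit contribute the rows $(x_1,y_1,z)$ and $(x_2,y_2,z)$ if its sign is $+1$, and the rows $(x_2,y_1,z)$ and $(x_1,y_2,z)$ if it is $-1$. Then apply the statistic to the resulting data set. Without covariate shift, take $\hat e=B=1$ and $\hat K=0$; nothing is discarded and $\etr=0$.

\subsection{Theoretical Properties}

\begin{theorem}[Validity]\label{thm:valid}
Under $\mathcal H_0$, for every statistic $T$, all $n,M\ge1$ and all $\alpha\in(0,1)$,
\[
\Prob(\pv\le\alpha)\le\alpha+\sqrt{\alpha\,\{\exp(44\,n\varepsilon^2/B)-1\}}.
\]
In particular, $\Prob(\pv\le\alpha)\le\alpha$ if one of $\hat p,\hat q$ is correct and one of $\hat e,\hat K$ is correct.
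\end{theorem}

For power, we must also keep synthetic values from swamping real ones. For $\kappa\ge1$, define the overshoot
\[
\gamma_\kappa=\E_{\mathrm S}(\hat e-\kappa e)_++\E_{\mathrm T}\Big[\int(\hat K-\kappa K)_++\int(\hat p-\kappa p)_++\int(\hat q-\kappa q)_+\Big].
\]
It is zero if each working model is at most $\kappa$ times the true one, however wrong the model is otherwise. Call a class $\Theta$ of triples $\theta$ \emph{dominated} if its laws of source rows, and its laws of target rows, are dominated by $\sigma$-finite measures.

\begin{theorem}[Universal power]\label{thm:power}
There are absolute constants $c,C>0$ with the following property. Let $\Theta$ be a dominated class. Suppose that some test based on $n_0$ independent rows $(X,Y,Z)$ rejects with probability at least $3/4$ under $P_\theta$, and at most $1/4$ under $P_\theta^0$, for every $\theta\in\Theta$. Fix the working models, $\kappa\ge1$, $\alpha,\beta\in(0,1)$, $M\ge1/\alpha$ and
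\[
n\ge C\kappa^4B\,n_0\log\frac{3}{\alpha\beta}.
\]
Then there is one statistic $T$, which uses a second sample of the same size as side information, such that $\Prob_\theta(\pv\le\alpha)\ge1-\beta$ for every $\theta\in\Theta$ satisfying
\begin{equation}\label{eq:acc}
\kappa^4\varepsilon^2(\theta)+\gamma_\kappa(\theta)\le c/n_0.
\end{equation}
\end{theorem}

For example, fix $p$ and any CRT of level $1/4$ that knows $p$ and sees labeled target data. Let $\Theta$ be any dominated class with this $p$ on which that CRT has power at least $3/4$. The masked CRT matches it, and it remains protected by Theorem~\ref{thm:valid} if the model for $X\mid Z$ is wrong. More generally, any separation rate achieved with labeled target data is achieved by a masked CRT wherever \eqref{eq:acc} holds, provided the null class of the original test contains the laws $P^0_\theta$. Nothing is assumed about the form of the alternatives.

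Condition \eqref{eq:acc} holds in both regimes of double robustness. It holds if one model in each pair is correct and all four are at most $\kappa$ times the truth. It also holds at the usual fourth-root rate. Indeed, suppose the working models are absolutely continuous with respect to the true ones, and each of the four ratios is within $\delta$ of $1$ in $L^4$ of the target law. Cauchy--Schwarz gives $\varepsilon^2\le2\delta^4$, and $(x-2)_+\le(x-1)^4$ gives $\gamma_2\le4\delta^4$. So $\delta=o(n_0^{-1/4})$ suffices.

The last theorem applies to all tests. For part (a), let $X,Y\in\{\pm1\}$, $Z\in[0,1]$ and $V\in[0,B]$. Let $\hat e=B\mathbf 1\{V\le1\}$, and let $\hat K,\hat p,\hat q$ be fair coins. Define $\theta_t$ as follows: $\PS$ is uniform, $\PT$ is $\PS$ conditioned on $V\le1$, and $K(y\mid u)=(1+txy\mathbf 1\{v\le1\})/2$. The target correlation of $X$ and $Y$ is then $t$.

\begin{theorem}[Optimality]\label{thm:lower}
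\leavevmode
\begin{enumerate}
\item[(a)] Let $t\in(0,1)$. For every test based on finitely many source and target rows, the supremum of the Type-I error over nulls with $\etr=0$ and $\eci\le t$ is at least the power at $\theta_t$. The same holds over nulls with $\eci=0$ and $\etr\le t$.
\item[(b)] Let $\PS,\PT$ be any laws such that $\PT$ is atomless and some set $D$ has $\PT\{(X,Z)\in D\mid Z\}=1/2$. Suppose $\PT(e>B)\ge16/n_0$. Then there is a kernel $K$ with two properties. A model-X test of level $1/4$ has power at least $3/4$ from $n_0$ labeled target rows. Every level-$\alpha$ test based on $n$ source rows has power at most $\alpha+8n/(Bn_0)$, even if it knows $\PS$ and $\PT$.
\end{enumerate}
\end{theorem}

By Theorem~\ref{thm:power}, a masked CRT has high power at $\theta_t$ for some $t=O(\sqrt{B/n})$. By part (a), every test with that power has an equally high Type-I error over nulls with $n\varepsilon^2/B=O(1)$. So the condition $n\varepsilon^2/B\to0$ in Theorem~\ref{thm:valid} cannot be relaxed, for either product.

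\section{Applications and Limitations}\label{sec:app}

\paragraph{High-dimensional confounding.}
Suppose there is no shift, $Z\sim\mathcal N(0,I_d)$, $X\mid Z\sim\mathcal N(Z^\top b_X,1)$ and $Y\mid Z\sim\mathcal N(Z^\top b_Y,1)$. Plug in estimates of the coefficients. Since $H^2(\mathcal N(a,1),\mathcal N(a',1))\le(a-a')^2/4$,
\[
\varepsilon^2\le\tfrac3{16}\,\|\hat b_X-b_X\|_2^2\,\|\hat b_Y-b_Y\|_2^2.
\]
Suppose the coefficients are $k$-sparse and are estimated from $n$ separate rows with the usual squared error $O_P(k\log d/n)$. If $k\log d=o(\sqrt n)$, the inflation is $O_P(k\log d/\sqrt n)$ for every statistic. This is the familiar sparsity condition for debiased inference. No large unlabeled sample is needed.

\paragraph{The price of a shift.}
Suppose that $e$ and $p$ are known, as in \citep{xu}, and that $\hat q\le\kappa q$. Take $\hat e=\min(e,B)$, $\hat K=0$ and $\hat p=p$. Then $\gamma_\kappa=0$ and $\varepsilon^2\le\PT(e>B)$. If $n_0\PT(e>B)\to0$, then $O(Bn_0)$ source rows give vanishing inflation and match any test that uses $n_0$ target rows. If $n_0\PT(e>B)\ge16$, Theorem~\ref{thm:lower}(b) shows that order $Bn_0$ rows are necessary. So, up to constants, the price of matching all target tests is the upper $1/n_0$ quantile of $e$ under the target. No moment of $e$ is required.

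\paragraph{Distributional treatment effects.}
In Example~\ref{ex:obs}, assume consistency, positivity and no unmeasured confounding. Then $\mathcal H_0$ says that the law of the potential outcome $Y(x)$ given $Z$ does not depend on $x$. This is weaker than Fisher's sharp null. Here $p$ is known, and $e$ is $p(X)$ divided by the propensity score. The masked CRT is therefore exact, for every statistic, if either the weights or the outcome law is correct. Existing doubly robust tests of distributional effects use particular kernel statistics and rely on matching or asymptotics \citep{fawkes,mrk}.

\paragraph{Limitations.}
The statistic in Theorem~\ref{thm:power} comes from a minimax theorem and need not be efficiently computable. Our constants are far from sharp, and we report no numerical experiments. Masking does lose a constant factor: when both models are correct, it quadruples the null variance of a doubly centered linear statistic. The working models must be fitted on separate data. Finally, when $e$ is known but unbounded, a weighted test such as csPCR can use fewer rows against a particular alternative. Theorem~\ref{thm:lower}(b) says only that it cannot do so against all of them.

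\appendix
\section{Proofs}\label{app}

\subsection{Preliminaries}

We identify measures with their densities relative to a common dominating measure. For a finite signed measure $f$ and a finite measure $\mu$, let $\|f\|_\mu^2=\int f^2/\mu$, with $0/0=0$. This is a norm in $f$, and it decreases as $\mu$ increases. We use three standard facts:
\begin{gather}
\Big\|\sum_jf_j\Big\|^2_{\sum_j\mu_j}\le\sum_j\|f_j\|^2_{\mu_j},\label{eq:N1}\\
\|\mathcal Mf\|_{\mathcal M\mu}\le\|f\|_\mu\quad\text{for every Markov kernel }\mathcal M,\label{eq:N2}\\
H^2(\mu,\mu')\le\|\mu-\mu'\|^2_{\mu+\mu'}\le2H^2(\mu,\mu').\label{eq:N3}
\end{gather}
The first two follow from Cauchy--Schwarz, and the third holds pointwise. Since $\|af\|^2_{a\mu}=a\|f\|^2_\mu$ for $a>0$, \eqref{eq:N1} shows that $\|f\|_\mu^2$ is jointly convex.

For probability measures, let $\rho(\mu,\mu')=\int\sqrt{\mu\mu'}=1-H^2(\mu,\mu')/2$. Then $1-\rho\le\TV\le\sqrt{1-\rho^2}$.

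\paragraph{The transport step.}
Write $[\mu K]$ for the $(x,y,z)$-marginal of $\mu(du)K(dy\mid u)$. Define
\[
\tau_+=[\hat e\PS K]+[\PT\hat K],\qquad \tau_-=[\hat e\PS\hat K],\qquad \tau=\tau_++\tau_-,\qquad g=\tau_+-\tau_-.
\]
Let $R$ be the law of the output of the transport step, including the discard symbol. Its part with sign $\pm1$ is $\tau_\pm/m$. By \eqref{eq:aipw},
\begin{equation}\label{eq:g}
g=P+r,\qquad r=[(\hat e-e)\PS(K-\hat K)],\qquad \tau+P=[(\hat e+e)\PS(K+\hat K)].
\end{equation}
Applying \eqref{eq:N2} to the marginalization, and then \eqref{eq:N3}, gives
\begin{equation}\label{eq:r}
\|r\|^2_{\tau+P}\le\E_{\mathrm S}\Big[\frac{(\hat e-e)^2}{\hat e+e}\,\|K-\hat K\|^2_{K+\hat K}\Big]\le4\etr^2.
\end{equation}
All of this remains true when $\hat K=0$. In both cases $B\le m\le3B$.

\paragraph{The masking step.}
Let $\Sym$ be the Markov kernel from $(x,y,z)$ to $W$ defined by the masking step. Let $\Alt$ be the same kernel weighted by $s_Xs_Y$. Then $|\Alt\mu|\le\Sym|\mu|$ for every signed measure $\mu$.

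Let $Q$ be the law of $(W_i,S_i)$. Let $Q^\flat$ be the law obtained by replacing $S_i$ with an independent fair sign. The two agree on $\{W_i=\partial\}$, and elsewhere
\begin{equation}\label{eq:Q}
Q(dw,s)=\frac{\Sym\tau+s\Alt g}{2m}(dw),\qquad Q^\flat(dw,s)=\frac{\Sym\tau}{2m}(dw).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:valid}}

By \eqref{eq:Q}, $\chi^2(Q\,\|\,Q^\flat)=m^{-1}\|\Alt g\|^2_{\Sym\tau}$. Bounding this needs some care, because $\tau$ need not dominate $P$. Consider the densities
\[
f=\Alt g,\quad t=\Sym\tau,\quad a=\Alt P,\quad b=\Sym P,\quad d=\Sym|r|.
\]
By \eqref{eq:g}, they satisfy $|f|\le t$, $|a|\le b$, $|f-a|\le d$ and $b\le t+d$. Put $\vartheta=|a|/b\le1$. Since $b\le\min(b,t)+d$,
\[
|f|\le\vartheta b+d\le\vartheta\sqrt{bt}+2d.
\]
Together with $|f|\le t$, this gives $|f|/\sqrt t\le\vartheta\sqrt b+\min(\sqrt t,2d/\sqrt t)$ wherever $t>0$. Considering the cases $t\le2d$ and $t>2d$, we find
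\[
\min\Big(t,\frac{4d^2}t\Big)\le\frac{10d^2}{2t+d}\le\frac{10d^2}{t+b}.
\]
Take $L^2$ norms and use \eqref{eq:N2} and \eqref{eq:r}:
\begin{equation}\label{eq:split}
\|\Alt g\|_{\Sym\tau}\le\|\Alt P\|_{\Sym P}+2\sqrt{10}\,\etr.
\end{equation}

Under the null, given $Z$, the measure $\Alt P$ is \eqref{eq:product}, and $\Sym P$ is the same expression with plus signs. By \eqref{eq:N3},
\[
\tfrac12\|p\otimes\hat p-\hat p\otimes p\|^2_{p\otimes\hat p+\hat p\otimes p}\le H^2(p\otimes\hat p,\hat p\otimes p)=2-2\rho(p,\hat p)^2\le2H^2(p,\hat p).
\]
The same holds for $q$. Multiplying the two bounds and integrating over $Z$ gives $\|\Alt P\|^2_{\Sym P}\le4\eci^2$. By \eqref{eq:split} and Cauchy--Schwarz,
\[
\chi^2(Q\,\|\,Q^\flat)\le\frac{(2\eci+2\sqrt{10}\,\etr)^2}{m}\le\frac{44\varepsilon^2}B.
\]

Let $\psi(\mathbf W,\mathbf S)=\Prob(\pv\le\alpha\mid\mathbf W,\mathbf S)$. Under $(Q^\flat)^{\otimes n}$, the vectors $\mathbf S,\mathbf S^{(1)},\dots,\mathbf S^{(M)}$ are exchangeable given $\mathbf W$ and the side information. So under that law $\psi$ has mean at most $\alpha$, and hence variance at most $\alpha$. By Cauchy--Schwarz,
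\[
\Prob(\pv\le\alpha)\le\alpha+\sqrt{\alpha\,\chi^2\big(Q^{\otimes n}\,\|\,(Q^\flat)^{\otimes n}\big)}
=\alpha+\sqrt{\alpha\big[\{1+\chi^2(Q\,\|\,Q^\flat)\}^n-1\big]}.
\]
The inequality $1+x\le\exp(x)$ completes the proof.\qed

\subsection{Proof of Theorem~\ref{thm:power}}

The masked data do not allow us to recover a clean sample from $P$, so we do not run the given test on them. Instead we compare Hellinger distances between mixtures for one observation, and show that such a comparison extends to whole samples.

A \emph{prior} is a finitely supported probability on $\Theta$. For a family of measures $\mu_\theta$ and nonnegative weights $\pi$, write $\mu_\pi=\sum_\theta\pi_\theta\mu_\theta$.

\subsubsection{From One Observation to Many}

\begin{lemma}\label{lem:tensor}
Let $\Theta$ be finite. Let $P_\theta,P^0_\theta$ be probability measures on one space, and $F_\theta,F^0_\theta$ probability measures on another. Suppose that $\eta\in(0,1]$, $\zeta\ge0$ and
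\begin{equation}\label{eq:dom}
H^2(F_\pi,F^0_{\pi'})\ge\eta\,\{H^2(P_\pi,P^0_{\pi'})-\zeta\}\quad\text{for all priors }\pi,\pi'.
\end{equation}
Fix priors $\pi,\pi'$. Put $\rho_k(P)=\rho\big(\sum_\theta\pi_\theta P_\theta^{\otimes k},\sum_\theta\pi'_\theta(P^0_\theta)^{\otimes k}\big)$, and define $\rho_k(F)$ likewise. Then, for $I\sim\mathrm{Binomial}(N,\eta)$,
\[
\rho_N(F)\le\E\,\rho_I(P)+N\eta\zeta/2.
\]
\end{lemma}

\begin{proof}
Let $J_\theta=\eta P_\theta+(1-\eta)\delta_*$ and $J^0_\theta=\eta P^0_\theta+(1-\eta)\delta_*$, where $*$ is a new erasure symbol. For any priors $w,w'$, we have $H^2(J_w,J^0_{w'})=\eta H^2(P_w,P^0_{w'})$. The affinity is homogeneous of degree $1/2$ in each argument. Hence \eqref{eq:dom} gives, for all nonnegative weights $w,w'$,
\begin{equation}\label{eq:hom}
\rho(F_w,F^0_{w'})\le\rho(J_w,J^0_{w'})+\frac{\eta\zeta}2\Big(\sum_\theta w_\theta\sum_\theta w'_\theta\Big)^{1/2}.
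\end{equation}
Let $G_\theta,G^0_\theta$ be any probability densities on a third space. Apply \eqref{eq:hom} with $w_\theta=\pi_\theta G_\theta(o)$ and $w'_\theta=\pi'_\theta G^0_\theta(o)$, and integrate over $o$. Since $\rho(G_\pi,G^0_{\pi'})\le1$,
\[
\rho\Big(\sum\pi_\theta F_\theta\otimes G_\theta,\sum\pi'_\theta F^0_\theta\otimes G^0_\theta\Big)
\le\rho\Big(\sum\pi_\theta J_\theta\otimes G_\theta,\sum\pi'_\theta J^0_\theta\otimes G^0_\theta\Big)+\frac{\eta\zeta}2.
\]
Replace $F$ by $J$ in one coordinate at a time, with $G$ and $G^0$ the laws of the other coordinates. This gives $\rho_N(F)\le\rho_N(J)+N\eta\zeta/2$. The erasure pattern is observed and has the same law under every $J_\theta$ and $J^0_\theta$. Therefore $\rho_N(J)=\E\,\rho_I(P)$.
\end{proof}

\subsubsection{The Comparison for One Observation}

From now on, let
\[
F_\theta=R_\theta\otimes Q_\theta,\qquad F_\theta^0=R_\theta\otimes Q_\theta^\flat,\qquad L=2(1+\kappa)^4.
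\]
The factor $R_\theta$ represents one unit of side information, which is never randomized.

\begin{lemma}\label{lem:one}
Suppose $\varepsilon(\theta)\le\bar\varepsilon$ and $\gamma_\kappa(\theta)\le\bar\gamma$ on the supports of the priors $\pi,\pi'$. Then, with $h=H(F_\pi,F^0_{\pi'})$,
\[
H^2(P_\pi,P^0_{\pi'})\le5184\,Lm\,h^2+4096\,L\bar\varepsilon^2+2\bar\gamma.
\]
\end{lemma}

\begin{proof}
Let $\Pi_X$ be the Markov kernel that replaces $x$ with a draw from $\hat p(\cdot\mid z)$, and define $\Pi_Y$ from $\hat q$ in the same way. Put
\[
\mathcal C=(1-\Pi_X)(1-\Pi_Y),\qquad\mathcal G=(1+\Pi_X)(1+\Pi_Y).
\]
The $(x_1,y_1,z)$-marginals of $\Alt\mu$ and $\Sym\mu$ are $\mathcal C\mu/4$ and $\mathcal G\mu/4$. So \eqref{eq:N2} gives
\begin{equation}\label{eq:CG}
\|\mathcal Cf\|_{\mathcal G\mu}\le2\|\Alt f\|_{\Sym\mu}\le2\|f\|_\mu.
\end{equation}
For each $\theta$, expanding $\mathcal CP$ and using \eqref{eq:g} gives
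\begin{equation}\label{eq:decomp}
P-P^0=\mathcal Cg-\mathcal Cr-r',\qquad r'=(p-\hat p)\otimes(q-\hat q)\,P_Z.
\end{equation}
Define $\nu_\theta=\mathcal G(\tau+P+P^0)$. It is at least $\tau+P+P^0$, and at least $\mathcal GP^0=(p+\hat p)\otimes(q+\hat q)\,P_Z$. By \eqref{eq:r}, \eqref{eq:CG} and \eqref{eq:N3}, respectively,
\begin{equation}\label{eq:errs}
\|r\|_{\nu_\theta}\le2\bar\varepsilon,\qquad\|\mathcal Cr\|_{\nu_\theta}\le4\bar\varepsilon,\qquad\|r'\|_{\nu_\theta}\le2\bar\varepsilon.
\end{equation}
By joint convexity, these bounds also hold after averaging all the measures over $\pi$, or over $\pi'$. The identities $g=P+r$, \eqref{eq:Q} and \eqref{eq:decomp} are linear in the measures, so they too survive averaging. Let $\nu=\nu_\pi+\nu_{\pi'}$.

\emph{Step 1: three differences are small in $\|\cdot\|_\nu$.}
Taking marginals shows that $H(R_\pi,R_{\pi'})\le h$ and $H(Q_\pi,Q^\flat_{\pi'})\le h$. The laws $Q_\theta$ and $Q_\theta^\flat$ are images of $R_\theta$ under kernels that do not depend on $\theta$. Hence $H(Q_\pi,Q_{\pi'})\le h$ and $H(Q^\flat_\pi,Q^\flat_{\pi'})\le h$. By the triangle inequality,
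\[
H(Q_\pi,Q^\flat_\pi)\le2h,\qquad H(Q_{\pi'},Q^\flat_{\pi'})\le2h.
\]

By \eqref{eq:N1} and \eqref{eq:N3}, $\|g_\pi-g_{\pi'}\|^2_{\tau_\pi+\tau_{\pi'}}\le2mH^2(R_\pi,R_{\pi'})$. With $P=g-r$ and \eqref{eq:errs}, this yields
\begin{equation}\label{eq:d1}
\|P_\pi-P_{\pi'}\|_\nu\le\sqrt{2m}\,h+4\bar\varepsilon.
\end{equation}
Next, put $f=\Alt g_\pi$ and $t=\Sym\tau_\pi$. By \eqref{eq:N3} and \eqref{eq:Q},
\[
2H^2(Q_\pi,Q_\pi^\flat)\ge\frac1{2m}\int\Big(\frac{f^2}{2t+f}+\frac{f^2}{2t-f}\Big)\ge\frac1{2m}\|f\|_t^2.
\]
So $\|f\|_t\le4\sqrt m\,h$, and \eqref{eq:CG} gives $\|\mathcal Cg_\pi\|_\nu\le8\sqrt m\,h$. By \eqref{eq:decomp} and \eqref{eq:errs},
\begin{equation}\label{eq:d2}
\|P_\pi-P^0_\pi\|_\nu\le8\sqrt m\,h+6\bar\varepsilon.
\end{equation}
The same argument applies to $\pi'$. Let $\omega=|P_\pi-P_{\pi'}|+|P_\pi-P^0_\pi|+|P_{\pi'}-P^0_{\pi'}|$. Adding \eqref{eq:d1} and the two versions of \eqref{eq:d2},
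\begin{equation}\label{eq:omega}
\|\omega\|_\nu\le18\sqrt m\,h+16\bar\varepsilon.
\end{equation}

\emph{Step 2: $\nu$ is not much larger than the true laws.}
Fix $\theta$ and put $\bar\kappa=1+\kappa\ge2$. Apply $\mu+\hat\mu\le\bar\kappa\mu+(\hat\mu-\kappa\mu)_+$ to each working model. Using \eqref{eq:g}, we obtain
\[
\tau+P\le\bar\kappa^2P+\lambda_1,\qquad\mathcal GP^0\le\bar\kappa^2P^0+\lambda_2,
\]
where $\lambda_1,\lambda_2$ are measures whose masses sum to at most $\bar\kappa\bar\gamma$. Also $\mathcal GP\le P+\mathcal GP^0$. Therefore
\[
\nu_\theta\le\bar\kappa^2P+(\bar\kappa^2+1)\,\mathcal GP^0+\mathcal G\lambda_1
\le L(P+P^0)+(\bar\kappa^2+1)\lambda_2+\mathcal G\lambda_1.
\]
Since $\mathcal G$ multiplies mass by $4$, the last two terms have total mass at most $L\bar\gamma$. Put $\Sigma=P_\pi+P^0_\pi+P_{\pi'}+P^0_{\pi'}$. Averaging over the two priors gives
\begin{equation}\label{eq:env}
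\int(\nu-L\Sigma)_+\le2L\bar\gamma.
\end{equation}

\emph{Step 3: conclusion.}
Pointwise, the four densities in $\Sigma$ have range at most $\omega$, and the largest is at least $\Sigma/4$. So $\big(\sqrt{P_\pi}-\sqrt{P^0_{\pi'}}\big)^2\le4\omega^2/\Sigma$. On $\{\nu\le2L\Sigma\}$, this is at most $8L\omega^2/\nu$. On the complement, we use instead
\[
\Big(\sqrt{P_\pi}-\sqrt{P^0_{\pi'}}\Big)^2\le\Sigma\le(\nu-L\Sigma)/L.
\]
Integrating and using \eqref{eq:env} gives $H^2(P_\pi,P^0_{\pi'})\le8L\|\omega\|_\nu^2+2\bar\gamma$. Now apply \eqref{eq:omega} and $(a+b)^2\le2a^2+2b^2$.
\end{proof}

\subsubsection{Construction of the Statistic}

We use the minimax theorem of Le Cam and Kraft \citep{kraft}. If two families $\mathcal P,\mathcal Q$ of probability measures are dominated by a $\sigma$-finite measure, then
\[
\sup_{0\le\psi\le1}\Big\{\inf_{\mu\in\mathcal P}\E_\mu\psi-\sup_{\mu'\in\mathcal Q}\E_{\mu'}\psi\Big\}=\inf\TV(\mu,\mu'),
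\]
where the infimum on the right is over finite mixtures $\mu$ of $\mathcal P$ and $\mu'$ of $\mathcal Q$.

Take $c=10^{-8}$. Let $\Theta'$ be the set of $\theta\in\Theta$ that satisfy \eqref{eq:acc}; we may assume it is nonempty. By Lemma~\ref{lem:one}, condition \eqref{eq:dom} holds for all priors on $\Theta'$, with
\[
\eta=\frac1{5184\,Lm},\qquad\zeta=\Big(\frac{4096L}{\kappa^4}+2\Big)\frac c{n_0}\le\frac1{200\,n_0}.
\]
Here we used $L\le32\kappa^4$. Let $N=\lceil4n_0/\eta\rceil$, so that $4n_0\le N\eta\le5n_0$.

Fix priors $\pi,\pi'$ on $\Theta'$. For $k\ge n_0$, the test assumed in the theorem shows that the two mixtures defining $\rho_k(P)$ are at total variation distance at least $1/2$. Hence $\rho_k(P)\le\sqrt3/2$. By Chebyshev's inequality, $\Prob(I<n_0)\le16/(9N\eta)\le4/9$. Lemma~\ref{lem:tensor}, applied to the union of the two supports, gives
\[
\rho_N(F)\le1-\frac59\Big(1-\frac{\sqrt3}2\Big)+\frac1{80}<0.94.
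\]
So every finite mixture of the $F_\theta^{\otimes N}$ is at total variation distance at least $0.06$ from every finite mixture of the $(F^0_\theta)^{\otimes N}$. These laws are dominated, because they are images of the data under fixed kernels. The minimax theorem then provides a function $\psi$ with values in $[0,1]$ and a number $t_*$ such that, for all $\theta\in\Theta'$,
\[
\E_{F_\theta^{\otimes N}}\psi\ge t_*+\frac1{40},\qquad\E_{(F^0_\theta)^{\otimes N}}\psi\le t_*-\frac1{40}.
\]

Let $\ell=\lceil800\log(3/(\alpha\beta))\rceil$. Since $m\le3B$, we have $\ell N\le n$ when $C$ is a large enough absolute constant. Apply the transport step to the second sample, and pair its $i$th output with $(W_i,S_i)$. Split the first $\ell N$ pairs into $\ell$ blocks, and let $T$ be the average of $\psi$ over the blocks.

The pairs are independent. They have law $F_\theta$ with the observed signs and law $F_\theta^0$ with any one vector of resampled signs. Put $\delta=\exp(-\ell/800)\le\alpha\beta/3$. Hoeffding's inequality gives
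\[
\Prob_\theta\{T(\mathbf W,\mathbf S)\le t_*\}\le\delta,\qquad\Prob_\theta\{T(\mathbf W,\mathbf S^{(j)})>t_*\}\le\delta.
\]
If $\pv>\alpha$ and $T(\mathbf W,\mathbf S)>t_*$, then at least $\lfloor\alpha(M+1)\rfloor\ge\alpha(M+1)/2$ resampled statistics exceed $t_*$. By Markov's inequality, this has probability at most $2\delta/\alpha$. Therefore $\Prob_\theta(\pv>\alpha)\le3\delta/\alpha\le\beta$ for every $\theta\in\Theta'$.\qed

\subsection{Proof of Theorem~\ref{thm:lower}}

\paragraph{Part (a).}
Put $a=\sqrt t$. Split $[0,1]$ into $k$ equal cells, and let $\lambda$ take an independent fair sign on each cell. We treat two cases:
\[
\text{(i) }\Lambda=\lambda(Z)\mathbf 1\{V\le1\},\qquad\text{(ii) }\Lambda=\lambda(V)\mathbf 1\{V\le1\}.
\]
In the source, let $(Z,V)$ be uniform. Given $(Z,V)$, let $X$ and $Y$ be independent signs with mean $a\Lambda$. This defines $\PS$ and $K$. A sign with mean $\pm a$ is at squared Hellinger distance at most $a^2$ from a fair sign.

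In case (i), let $\PT$ be $\PS$ conditioned on $V\le1$. The null holds, because $\Lambda$ is a function of $Z$ in the target. We have $e=\hat e$, so $\etr=0$, and $\eci^2\le a^4=t^2$.

In case (ii), let $\PT$ be uniform on $\{V\le1\}$. In the target, $X$ is a fair sign independent of $(Y,Z)$, so the null holds and $\eci=0$. On $\{V\le1\}$ we have $\hat e/e=1+a\Lambda X$, and elsewhere $e=\hat e=0$. Thus
\[
\etr^2=\E_{\mathrm T}\big[(\sqrt{1+a\Lambda X}-1)^2H^2(K,\hat K)\big]\le a^4=t^2.
\]

In both cases, all the values $(Z,V)$ in the sample have the same law as under $\theta_t$. Condition on them. With probability tending to one as $k\to\infty$, no two rows with $V\le1$ use the same cell. On that event, averaging over $\lambda$ leaves the rows independent. A source row with $V\le1$ then has
\[
\Prob(X=x,Y=y)=\E\,\tfrac14(1+a\Lambda x)(1+a\Lambda y)=\tfrac14(1+txy).
\]
The other source rows have independent fair signs $X,Y$, and target rows have a fair sign $X$. This is the conditional law of the data under $\theta_t$. The mixture of nulls therefore converges in total variation to the law of the data under $\theta_t$, which proves the claim.

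\paragraph{Part (b).}
Replacing $D$ by its complement if necessary, we may assume that $\{e>B,\ (X,Z)\in D\}$ has target probability at least $8/n_0$. Since $\PT$ is atomless, this set has a subset $A$ with $\PT(A)=8/n_0$. Let $K$ be given by $Y=\mathbf 1\{U\in A\}$.

With labeled target data, reject if at least two rows have $Y=1$ and all such rows have $(X,Z)\in D$. Under any null with conditional law $p$, the events $\{(X_i,Z_i)\in D\}$ are independent with probability $1/2$ given all the $(Y_i,Z_i)$. So the level is at most $1/4$. Under $K$, the power is $\Prob\{\mathrm{Binomial}(n_0,8/n_0)\ge2\}$, which is at least $1-8/49>3/4$ by Chebyshev's inequality.

The kernel $Y\equiv0$ satisfies the null. It produces the same data as $K$ unless some source row falls in $A$. That event has probability at most $n\PS(A)\le n\PT(A)/B=8n/(Bn_0)$. Hence a level-$\alpha$ test has power at most $\alpha+8n/(Bn_0)$.\qed

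\end{document}
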